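\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Manifolds in random media: $1/N$ corrections with continuous
replica symmetry breaking}

\vspace{.3in}
{\bf Abstract}
\end{center}

We calculate the $1/N$ corrections for a $D$-dimensional manifold with $N$
transverse components in its glass phase. The self-energy is obtained in closed
form for any number of steps of replica symmetry breaking. For the continuous
M\'ezard--Parisi solution, the corrections to the free energy and to the mean
square displacement reduce to a scalar Riccati equation. They are finite if and
only if $D>1$. For power-law disorder and $1<D<4$ we obtain the universal $1/N$
correction to the amplitude of the displacement. We evaluate it explicitly as
$D\to4$. There it differs from the variational estimate, and it coincides with
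the functional renormalization group result for every value of the disorder
exponent.

\section{Introduction}

An elastic manifold in a random potential is one of the simplest systems with a
glass phase. Its internal dimension $D$ and its number $N$ of transverse
components can be varied independently. The case $D=1$ is the directed polymer,
and $D=0$ is the toy model of a particle in a disordered harmonic well.

M\'ezard and Parisi \cite{MP1} solved the problem at $N=\infty$, where their
variational method is exact. Rigorous results on this limit are now available
\cite{BK}. When the energy exponent $\theta$ is positive, the solution has
continuous replica symmetry breaking (RSB).

Much less is known at the next order. One diagram was evaluated in \cite{MP2}.
Goldschmidt computed the correction to the free energy of polymers with one step
of RSB \cite{I}. In \cite{G}, our starting point, he expressed the whole $1/N$
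self-energy through the inverse of an $n^2\times n^2$ replica matrix. He evaluated
it for the replica symmetric toy model, and left open the extension to many steps,
to continuous RSB and to $D>0$.

Carlucci, De Dominicis and Temesv\'ari \cite{CDT} then applied the block
diagonalization of ultrametric matrices \cite{TDK} to this problem. They reduced
each block and its determinant to a discrete Sturm--Liouville problem and proved
marginal stability, but deferred the $1/N$ corrections. The functional
renormalization group (FRG) \cite{BF} offers another route. Its relation to RSB
has been worked out at $N=\infty$ \cite{BBM,LW1,LMW}. Le Doussal and Wiese
\cite{LW2} derived its flow equation to order $1/N$, and noted that the RSB
calculation at that order had been attempted only for one step. We know of no
later evaluation around the continuous solution.

We carry out that evaluation here. Section 2 gives the self-energy for any number
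of steps. The block structure used there is that of \cite{TDK,CDT}; we rederive it
in a form in which the blocks can be summed. Section 3 treats the continuous
solution and shows that the corrections exist precisely for $D>1$. Section 4 gives
the universal amplitude and compares it with the FRG.

As in \cite{MP1,G}, we work within the replica method. Identities are derived for
integer block sizes and continued to $n=0$ by Parisi's prescription. We do not
claim a replica-free proof.

\section{$1/N$ corrections for any number of steps}

The Hamiltonian and the covariance of the Gaussian potential are
\[
h=\int dx\Big[\tfrac12(\nabla\vec\omega)^2+\tfrac\mu2\vec\omega^2
+{\cal V}(x,\vec\omega)\Big],
\]
\[
\overline{{\cal V}(x,\vec\omega){\cal V}(x',\vec\omega')}
=-\delta(x-x')\,Nf\big((\vec\omega-\vec\omega')^2/N\big),
\]
with $f''<0$. We set $\beta=1$ by rescaling $\vec\omega$ and replacing $f(y)$ by
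$\beta^2f(y/\beta)$. The elastic kernel $K(q)$ is $q^2$ or its lattice version,
and $\int_q=\int d^Dq/(2\pi)^D$.

Let $G_{ab}(q)$ be the replica propagator, and put
\[
B_{ab}=\int_q(G_{aa}+G_{bb}-2G_{ab}),\qquad c_{ab}=-4f''(B_{ab}).
\]
For a symmetric array $\phi_{ab}$, $a\ne b$, let ${\cal L}[\phi]$ be the matrix
with off-diagonal entries $-\phi_{ab}$ and zero row sums. At $N=\infty$ one has
$G^{-1}=K+\mu+{\cal L}[\sigma]$ with $\sigma_{ab}=2f'(B_{ab})$.

The next order is the Gaussian integral over the fluctuations of
$(\vec\omega_a-\vec\omega_b)^2/N$ \cite{MP1,I,G}. Its contribution to
$\ln\overline{Z^n}$ per unit volume is $-\frac n2\int_pF(p)$. Here $e^{nF}$ is the
determinant of the quadratic form
\begin{equation}
Q(\phi)=\sum_{a\ne b}\frac{\phi_{ab}^2}{c_{ab}}
-\int_q{\rm tr}\big(G(q){\cal L}[\phi]G(p-q){\cal L}[\phi]\big),
\label{Q}
\end{equation}
divided by the determinant of its first term. After a Legendre transformation with
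respect to the quadratic kernel \cite{CJT}, the propagator to order $1/N$ is the
stationary point of
\begin{equation}
\frac N2\int_q{\rm tr}\big[(K+\mu)G-\ln G\big]+N\sum_{a<b}f(B_{ab})
+\frac n2\int_pF .
\label{Gam}
\end{equation}
At a Parisi matrix the gradient of this functional is again a Parisi matrix. We
therefore need $F$ only on such matrices.

Take block sizes $n=m_0,m_1,\dots,m_{R+1}=1$, at first with integer ratios
$m_r/m_{r+1}\ge3$. Write $a\wedge b=r$ if the smallest block containing $a$ and
$b$ has size $m_r$. Let $P_k$ be the average over blocks of size $m_k$. The
projectors $E_0=P_0$ and $E_k=P_k-P_{k-1}$ have rank $nd_k$, where
\[
d_0=1/n,\qquad d_k=1/m_k-1/m_{k-1}.
\]
We also put $d^r_{r+1}=1/m_{r+1}$, and $d^r_k=d_k$ for $k>r+1$. If
$\phi_{ab}=\phi_{a\wedge b}$, then ${\cal L}[\phi]=\sum_k\ell_k(\phi)E_k$ with
\[
\ell_0=0,\qquad \ell_{r+1}-\ell_r=m_r(\phi_r-\phi_{r-1}),\qquad\phi_{-1}=0 .
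\]
For $G=\sum_kG_kE_k$ we have $B_r=2\sum_{k>r}d^r_k\int_qG_k$. Define
\[
\Pi_{kl}(p)=\int_qG_k(q)G_l(p-q),\qquad \lambda(r;k,l)=1/c_r-\Pi_{kl}.
\]

Consider first the arrays supported on $a\wedge b=r$. They are sums of tensor
products of vectors living on two different sub-blocks of size $m_{r+1}$. Give such
a vector the label $r+1$ if it is constant on its sub-block, and the label $k>r+1$
if it lies in the range of $E_k$. The number of arrays per ordered pair of labels
$(k,l)$ is $\frac n2(m_r-m_{r+1})d^r_kd^r_l$.

If an array with labels $k,l$ has zero row sums, then ${\cal L}[\phi]=-\phi$ and
its factors lie in the ranges of $E_k$ and $E_l$. It is then an eigenvector of $Q$
with the replicon eigenvalue $\lambda(r;k,l)$. The arrays orthogonal to these have
the form $\psi_a+\psi_b$, and for $E_k\psi=\psi$ their labels are $r+1$ and
$\max(k,r+1)$. What remains of $Q$ is thus $nd_k$ copies, for each
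$k=0,\dots,R+1$, of the block
\[
\phi_{ab}=\phi_{a\wedge b}\,(\psi_a+\psi_b),\qquad E_k\psi=\psi,\quad|\psi|=1 .
\]

With $\Psi={\rm diag}(\psi)$, such an array satisfies
$E_i{\cal L}[\phi]E_j=(\ell_i+\ell_j-\ell_k)E_i\Psi E_j$. The trace
${\rm tr}(E_i\Psi E_j\Psi)$ equals $\psi^T(E_i\circ E_j)\psi$, and the entrywise
products are
\[
E_i\circ E_j=d_iE_j\quad(i<j),\qquad
E_j\circ E_j=\Big(\frac1{m_j}-\frac2{m_{j-1}}\Big)E_j+d_jP_{j-1}.
\]
For the given $k$, set $\tilde m_r=m_r$ for $r<k$ and $\tilde m_r=2m_r$ for
$r\ge k$. Put also
\[
\delta_r=\tilde m_{r+1}-\tilde m_r,\qquad \pi_r=\Pi_{r,\max(r,k)},\qquad
W_r=\sum_{s<r}\delta_s\phi_s .
\]
Then $\sum_{a\wedge b=r}(\psi_a+\psi_b)^2=-2\delta_r$. The combination
$\tilde m_r\phi_r-W_r$ equals $\ell_{r+1}$ for $r<k$, and $2\ell_{r+1}-\ell_k$
otherwise. Substitution in (\ref{Q}) gives
\[
-\frac Q2=\sum_{r=0}^R\delta_r\Big[\frac{\phi_r^2}{c_r}
-\pi_{r+1}\frac{(\tilde m_r\phi_r-W_r)^2}{\tilde m_r\tilde m_{r+1}}\Big].
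\]
The identity
\[
\frac{\delta_r(\tilde m_r\phi_r-W_r)^2}{\tilde m_r\tilde m_{r+1}}
=\delta_r\phi_r^2+\frac{W_r^2}{\tilde m_r}-\frac{W_{r+1}^2}{\tilde m_{r+1}}
\]
turns this into a nearest-neighbour chain,
\begin{equation}
-\frac Q2=\sum_{r=0}^R\frac{\lambda_r}{\delta_r}(W_{r+1}-W_r)^2
+\sum_{r=1}^{R+1}v_rW_r^2 ,
\label{chain}
\end{equation}
where $\lambda_r=1/c_r-\pi_{r+1}$, $v_r=(\pi_r-\pi_{r+1})/\tilde m_r$ and
$\pi_{R+2}=0$.

The normalized determinant of (\ref{chain}) is ${\cal D}_k\prod_rc_r\lambda_r$.
The factor ${\cal D}_k$ follows from either of the recursions
\begin{equation}
\begin{aligned}
W_{r+1}&=W_r+\delta_rJ_r/\lambda_r,& J_{r+1}&=J_r+v_{r+1}W_{r+1},\\
\bar W_r&=\bar W_{r+1}+\delta_r\bar J_r/\lambda_r,&
\bar J_r&=\bar J_{r+1}+v_{r+1}\bar W_{r+1},
\end{aligned}
\label{rec}
\end{equation}
started from $W_0=\bar J_{R+1}=0$ and $J_0=\bar W_{R+1}=1$. It is their Wronskian,
\[
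{\cal D}_k=J_r\bar W_r+W_r\bar J_r=J_{R+1}=\bar W_0 .
\]
The factors $c_r\lambda_r$ have exactly the labels of the arrays removed from the
replicon sector. Hence
\begin{equation}
F=\frac12\sum_{r=0}^R(m_r-m_{r+1})\sum_{k,l>r}d^r_kd^r_l\ln(1-c_r\Pi_{kl})
+\sum_{k=0}^{R+1}d_k\ln{\cal D}_k ,
\label{FR}
\end{equation}
which can be continued to $n=0$ and $0<m_1<\dots<m_R<1$.

To obtain the self-energy, write $dF=\sum F_{kl}\,d\Pi_{kl}+\sum F_r\,dc_r$ with
$F_{kl}$ symmetric. These coefficients are explicit, because the Wronskian gives
\[
d{\cal D}_k=\sum_rW_r\bar W_r\,dv_r+\sum_rJ_r\bar J_r\,d(\delta_r/\lambda_r).
\]
Varying $G_k(q)$ in (\ref{Gam}) shows that $1/G_k$ receives the correction
$[S_k(q)+\ell_k(t)]/N$. The first part comes from $\Pi$:
\[
S_k(q)=\frac2{d_k}\sum_l\int_pF_{kl}(p)\,G_l(p-q),\qquad S_0=0 .
\]
The second comes from $c_r$ and from the shift of $B_r$ in $2f'(B_r)$. It obeys
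\begin{align*}
&t_r/c_r-\sum_{k>r}d^r_k\,\Pi_{kk}(0)\,\ell_k(t)=b_r,\\
&b_r=\sum_{k>r}d^r_k\int_qG_k^2S_k-\frac{8f'''(B_r)}{c_r(m_r-m_{r+1})}\int_pF_r .
\end{align*}
The operator on the left, multiplied by $\delta_r$, is the matrix of the chain
(\ref{chain}) with $k=0$ and $p=0$. In the variables $W$ its inverse is
$W_{\min(r,s)}\bar W_{\max(r,s)}/{\cal D}_0$. Writing the self-energy as
$\sigma_r+\sigma_r^1(q)/N$, we find
\begin{equation}
\sigma^1_r(q)=\sum_{j=0}^r\frac{S_{j+1}(q)-S_j(q)}{m_j}+\frac{b_r}{\lambda_r}
-\sum_{s=0}^R\frac{J_{\min(r,s)}\bar J_{\max(r,s)}}
{\lambda_r\lambda_s{\cal D}_0}\,\delta_sb_s ,
\label{sig}
\end{equation}
where the last two terms refer to that chain. No matrix is left to invert.

As a check, take $R=0$ and put $\tau=c\Pi$. Then ${\cal D}_0=(1-n\tau)/(1-\tau)$
and ${\cal D}_1=(1-n\tau/2)/(1-\tau)$, so that at $n=0$
\begin{equation}
F=-\tfrac32\ln(1-\tau)-\tfrac12\tau .
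\label{RS}
\end{equation}
For the toy model with $f'\propto y^{-\gamma}$, eq.~(\ref{sig}) gives
$\sigma^1=-(1-\gamma)\mu\tau(1+\tau/2)/(1-\tau)$. This is the result of \cite{G},
where $\tau$ is called $t^{-(1+\gamma)}$.

\section{The continuous solution: Evaluation of the $1/N$ corrections}

In this section we use the lattice kernel, so that momentum integrals are bounded.
We label each level by its mass $\mu+\ell_k(\sigma)$, and from now on $r,k,l$
denote masses. Thus
\[
G_r=\frac1{K+r},\qquad I(r)=\int_qG_r^2,\qquad \Pi(k,l)=\int_qG_k(q)G_l(p-q).
\]
With $u$ the Parisi parameter, the saddle point equations read $dr=u\,d\sigma$,
$dB=-2I\,d\sigma$ and $\sigma=2f'(B)$. Their continuous solution \cite{MP1} is
\begin{equation}
-4f''(B(r))\,I(r)=1,\qquad u(r)=-\frac{2I(r)}{B'(r)},\qquad
B(\Lambda)=2\int_qG_\Lambda ,
\label{MP}
\end{equation}
for $\mu\le r\le\Lambda$. There is a plateau $r=\mu$ for $u<u_0=u(\mu)$, and a
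plateau $r=\Lambda$ for $u>u_c=u(\Lambda)$. We consider the regime $u'>0$, $u_c<1$
in which this solution applies. Neither $u(r)$ nor $\Lambda$ depends on $\mu$.

The replicon eigenvalues become
\begin{equation}
\begin{aligned}
\lambda(r;k,l)&=I(r)-\Pi(k,l)\\
&=\tfrac12\int_q[G_k(q)-G_l(p-q)]^2+I(r)-\tfrac12I(k)-\tfrac12I(l).
\end{aligned}
\label{lam}
\end{equation}
For $k,l\ge r$ they lie between two constant multiples of $p^2+(k-r)+(l-r)$. At
small $p$ we have $\lambda(r;r,r)\simeq\kappa(r)p^2$, with
$\kappa=\frac1{2D}\int_q|\nabla G_r|^2$.

At fixed $p\ne0$ the backward recursion (\ref{rec}) converges, as $R\to\infty$, to
the linear equations
\[
d\bar W=-\bar J\,d\tilde m/\lambda,\qquad d\bar J=\bar W\,d\pi/\tilde m ,
\]
where $\pi=\Pi(r,\max(r,k))$ and $\lambda=I-\pi$. Introduce
$z=\bar W/(\lambda\bar W+\tilde m\bar J)$. Then
\begin{equation}
dz=-z^2\,dI+\Big(z-\frac1\lambda\Big)\frac{d\tilde m}{\tilde m},\qquad
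d\ln\frac{\bar W}z=z\,dI ,
\label{dz}
\end{equation}
with $z=1/I(\Lambda)$ at $\tilde m=2$. Since $\bar W$ and $\bar J$ are positive,
$0<z\le1/\lambda$. Moreover $1/z-I$ increases with $\tilde m$, so $z\ge1/I$.

The mass is constant on three stretches of the chain: $\tilde m\in[0,u_0]$,
$[u(k),2u(k)]$ and $[2u_c,2]$. On each of them $1/\lambda-z$ is proportional to
$\tilde m$. Block $k$ is therefore described by the function $z_k(r)$ which solves
\begin{equation}
\frac{dz_k}{dr}=-I'z_k^2+\frac{u'}u\Big(z_k-\frac1{\lambda(r;r,\max(r,k))}\Big).
\label{ric}
\end{equation}
It is integrated downwards from $r=\Lambda$. For $r>k$ it does not depend on $k$,
and we call it $z(r)$. The initial value and the jump at $r=k$ are
\begin{equation}
z(\Lambda)=\frac{u_c}{I(\Lambda)}+\frac{1-u_c}{\lambda(\Lambda;\Lambda,\Lambda)},
\qquad z_k(k)=\frac12\Big[z(k)+\frac1{\lambda(k;k,k)}\Big].
\label{bc}
\end{equation}
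Since $z=1/\lambda$ at $\tilde m=0$, the second equation in (\ref{dz}) gives
\begin{equation}
\ln{\cal D}(k)=\ln\frac{I(\Lambda)}{\lambda(\mu;\mu,k)}
-\int_\mu^\Lambda I'(r)\,z_k(r)\,dr .
\label{lnD}
\end{equation}

After a summation by parts, the sums $\sum_{k>r}d^r_k\Phi_k$ become
\[
M_r^k\Phi=\Phi(\Lambda)-\int_r^\Lambda\frac{dk}{u(k)}\,\partial_k\Phi .
\]
The terms $1/n$ in $d_0$ and $d_1$ need separate care. Chains $0$ and $1$ differ
only in $\delta_0$, which is smaller by $n$ in chain $0$. Hence
$n^{-1}\ln({\cal D}_0/{\cal D}_1)$ tends to $-\bar J_0/(\lambda_0\bar W_0)$.
Expressing this through $z(\mu)$, we obtain from (\ref{FR})
\begin{equation}
\begin{aligned}
F={}&-\frac12\int_0^1du\;M_r^kM_r^l\ln\frac{\lambda(r;k,l)}{I(r)}\bigg|_{r=r(u)}\\
&+M^k_\mu\ln{\cal D}(k)-\frac{1-\lambda(\mu;\mu,\mu)\,z(\mu)}{2u_0}.
\end{aligned}
\label{F}
\end{equation}
The correction to the free energy, per component and unit volume, is
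$\frac1{2N}\int_pF$.

The displacement is the $\mu$-derivative of the free energy. This derivative
includes the shift of the saddle point, and it is simple because $\mu$ enters only
as an end point. We now evaluate everything at $r=\mu$ and abbreviate
\[
\lambda=\lambda(\mu;\mu,\mu),\qquad\lambda_k=\lambda(\mu;\mu,k),\qquad
\lambda_{kl}=\lambda(\mu;k,l).
\]
A prime denotes $d/d\mu$ at fixed $k,l$. Using
$\partial_r(M_r\Phi)=\Phi'(r)/u(r)$ and (\ref{ric})--(\ref{lnD}), the derivatives
of the three terms of (\ref{F}) are
\begin{gather*}
-\frac{u_0I'}2M^kM^l\Big[\frac1{\lambda_{kl}}-\frac1I\Big]
+M^k\frac{I'-\lambda_k'}{\lambda_k},\\
M^k\Big[I'z_k-\frac{\lambda_k'}{\lambda_k}\Big]
+\frac1{2u_0}\Big(I'z-\frac{\lambda'}\lambda\Big),\\
-\frac{\lambda z}{2u_0}\Big(I'z-\frac{\lambda'}\lambda\Big).
\end{gather*}
Adding them to the $N=\infty$ value gives
\begin{equation}
\frac1N\overline{\langle\vec\omega^2\rangle}
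=\frac{B(\mu)}2+2f'(B(\mu))I(\mu)+\frac1{Nu_0}\int_p{\cal A}(p)+\cdots,
\label{w2}
\end{equation}
\begin{equation}
\begin{aligned}
{\cal A}={}&\frac{1-\lambda z}2\Big(I'z-\frac{\lambda'}\lambda\Big)
+u_0M^k\Big[I'z_k+\frac{I'-2\lambda'_k}{\lambda_k}\Big]\\
&-\frac{u_0^2I'}2M^kM^l\Big[\frac1{\lambda_{kl}}-\frac1I\Big].
\end{aligned}
\label{A}
\end{equation}
Equations (\ref{F})--(\ref{A}) are the main result of this section.

At the transition, $\mu=\Lambda$, eq.~(\ref{A}) reduces to
\[
{\cal A}/u_0=(1+\tau/2)(\Pi'-u_0\tau I')/\lambda,\qquad\tau=\Pi/I .
\]
On the symmetric side $c'=-u_0I'/I^2$, so this equals the $\mu$-derivative of
(\ref{RS}). The integrand is thus continuous across the transition.

We next ask whether the momentum integrals converge at $p=0$. Below, $c$ and $C$
are positive constants independent of $p$. In the variable $t=\Lambda-r$,
eq.~(\ref{ric}) gives $\dot z\le-cz^2+C/p^2$, with $z(0)\le C/p^2$. For large $A$
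the function $A/|p|+A/(t+p^2)$ is a supersolution, and so it bounds $z$. For
$t=k-r>0$ we have instead $\dot z_k\le-cz_k^2+C/(t+p^2)$, whence
$z_k\le A/(t+p^2)$. The region $r<k$ and the boundary layer at $\Lambda$ therefore
contribute only $O(\ln1/|p|)$ to (\ref{lnD}).

Away from $\Lambda$, the function $w=|p|z$ is bounded and obeys
\[
|p|\,\dot w=\frac{u'}{u\kappa}-|I'|w^2+O(|p|).
\]
It relaxes on the scale $|p|$ to the positive zero of the right side. The first
term of (\ref{F}) is $O(\ln1/|p|)$ and the last is bounded. Dominated convergence
then gives
\begin{equation}
\lim_{p\to0}|p|\,F(p)=\int_\mu^\Lambda dr\,\sqrt{\frac{|I'|\,u'}{\kappa\,u^3}}>0 .
\label{IRF}
\end{equation}

For ${\cal A}$ we use
$u_0M\Phi=\Phi(\mu)-u_0\int_{u_0}^1\Phi(r(u))\,du/u^2$. By the same bounds, every
term containing a $u$-integral is $O(\ln1/|p|)$. Among the terms with $k=l=\mu$,
the two contributions $\pm I'/2\lambda$ of order $p^{-2}$ cancel. Since
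$\lambda'/\lambda$ and $\lambda z^2$ are bounded, what is left is $I'z+O(1)$. Thus
\begin{equation}
\lim_{p\to0}|p|\,{\cal A}(p)=-\sqrt{\frac{|I'|\,u'}{\kappa\,u}}\;\bigg|_{r=\mu}<0 .
\label{IRA}
\end{equation}
{\em The $1/N$ corrections to the free energy and to the displacement are finite
for $D>1$, and diverge logarithmically for $D=1$.} In the toy model only $p=0$
exists. If a regulator $\delta$ is added to every $\lambda$, the same argument
gives a divergence $\delta^{-1/2}$. So the toy-model result of \cite{G} has no
finite counterpart at any temperature below the transition.

Finiteness for $D>1$ extends to the whole two-point function. The correction to
$\overline{\langle\vec\omega(x)\cdot\vec\omega(0)\rangle}$ is $\int_p\partial_sF$,
where $K$ is replaced by $K+s\cos(q\cdot x)$ in (\ref{MP})--(\ref{F}). Map
$[\mu,\Lambda]$ linearly onto a fixed interval. The eigenvalue (\ref{lam}) is even
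in $p$, and it vanishes at $k=l=r$, $p=0$ for every $s$. Hence
$|\partial_s\lambda|\le C\lambda$.

All the positive coefficients of the chain (\ref{chain}) therefore have bounded
logarithmic derivatives. So does the ratio $\bar J/\bar W$, which is monotone and
homogeneous in them. This bounds the derivatives of the first and last terms of
(\ref{F}). For the middle term, ${\cal D}=\prod_i(1+\nu_i)$, where the
$\nu_i\ge0$ are the eigenvalues of the second sum in (\ref{chain}) relative to the
first. By the min-max principle, $|\partial_s\nu_i|\le C\nu_i$. It follows that
\[
|\partial_s\ln{\cal D}|\le C\sum_i\frac{\nu_i}{1+\nu_i}\le C\ln{\cal D}=O(1/|p|),
\]
which is integrable for $D>1$.

\section{Long-range disorder: The universal amplitude}

Now let $f'(y)=\frac g2y^{-\gamma}$ with $\gamma>0$, and define
\[
\epsilon=2-\frac D2,\qquad\zeta=\frac\epsilon{1+\gamma},\qquad
\eta=\frac\gamma{1+\gamma},\qquad\alpha=\frac\theta2=1-\epsilon+\zeta .
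\]
For small masses $I(r)=\Gamma(\epsilon)(4\pi)^{-D/2}r^{-\epsilon}$. Equation
(\ref{MP}) then gives $B=(2\gamma gI)^{1/(1+\gamma)}$ and
$u=2rI/(\zeta B)\propto r^\alpha$. The solution is continuous when $\theta>0$.

To describe $\mu\to0$ we remove the lattice in (\ref{A}) and let
$\Lambda\to\infty$. The function ${\cal A}$ is unchanged by a common rescaling of
$I$ and $\Pi$. With $P=p^2/\mu$, it is therefore given by (\ref{ric}), (\ref{bc})
and (\ref{A}) with $\mu=1$ and
\begin{equation}
\begin{gathered}
I=r^{-\epsilon},\qquad
\Pi(k,l)=\int_0^1dx\,[xk+(1-x)l+x(1-x)P]^{-\epsilon},\\
\frac{u'}u=\frac\alpha r,\qquad
u_0M\Phi=\Phi(1)-\alpha\int_1^\infty k^{-1-\alpha}\Phi(k)\,dk .
\end{gathered}
\label{scal}
\end{equation}
The initial value at $\Lambda$ is forgotten. Indeed, since $z\ge1/I$, the
difference of two solutions of (\ref{ric}) grows at least as
$r^{2\epsilon+\alpha}$. At $\Lambda$ it is at most
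$1/\lambda=O(\Lambda^{1+\epsilon})$, so at fixed $r$ it is $O(\Lambda^{-\zeta})$.

Equation (\ref{w2}) becomes
\begin{equation}
\frac1N\overline{\langle\vec\omega^2\rangle}
=\frac{1+\gamma}{2\gamma}\,[2\gamma gI(\mu)]^{1/(1+\gamma)}
\Big[1+\frac{a(D,\gamma)}N+\cdots\Big],
\label{amp}
\end{equation}
\begin{equation}
a(D,\gamma)=\frac{\zeta\eta}{\Gamma(\epsilon)\Gamma(2-\epsilon)}
\int_0^\infty P^{1-\epsilon}{\cal A}(P)\,dP .
\label{a}
\end{equation}
The temperature cancels from (\ref{amp}) when it is restored.

The Appendix shows that (\ref{a}) converges at large $P$ for $D<4$. At small $P$
the estimates of Section 3 still apply, since the supersolutions can be started
from $+\infty$ at any finite $r$. Here $\kappa=|I'|/6$, so that
${\cal A}\simeq-\sqrt{3\theta/P}$. Hence {\em for $1<D<4$ and $\theta>0$ the
coefficient $a$ is finite and depends only on $D$ and $\gamma$.} No $\ln\mu$
appears, so the Flory exponent $\zeta$ is unchanged at this order. For $\gamma<2$
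there is a pole at $D=1$:
\[
a\simeq-\frac{6\gamma}{\pi(1+\gamma)^2}\sqrt{\frac{3(2-\gamma)}{1+\gamma}}\;
\frac1{D-1}.
\]

On the boundary $\theta=0$ the singular term is absent, and (\ref{ric}) is solved
by $z=1/I$. Then ${\cal A}=(1+\tau/2)\tau'/(1-\tau)$ with $\tau=\Pi/I$. For $D=1$
and $\gamma=2$ we have $\tau=4/(4+P)$ and ${\cal A}=\tau+\tau^2/2$, which gives
$a=5/3$.

The other explicit case is $D\to4$. There the integral (\ref{a}) is dominated by
$\ln P\sim1/\epsilon$. The leading-logarithm evaluation in the Appendix yields
\begin{equation}
a(4,\gamma)=\frac{\gamma(\gamma-1)}{1+\gamma}
\bigg[1+\frac3{(1+\gamma)^2}\int_0^1\frac{U(X)^2}{(1-X)^2}\,dX\bigg],
\label{a4}
\end{equation}
where
\[
U(X)=\int_X^1(x-X)\,x^{-1-\eta}dx
=\frac{1+\gamma}\gamma\Big[\gamma+X-(1+\gamma)X^{1/(1+\gamma)}\Big].
\]
The variational method replaces $g$ by $g[1-\gamma(1-\gamma)/N]$ \cite{MP1,G}, and
so gives only the first term in the bracket. For random-field disorder,
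$\gamma=1/2$, the substitution $X=s^3$ makes the integral elementary:
\[
a(4,\tfrac12)=3\sqrt3\,\pi-9\ln3-\tfrac{20}3\approx-0.230 .
\]
The variational value is $-1/6$.

Equation (\ref{a4}) can be tested without RSB. Near $D=4$ the one-loop FRG
\cite{BF} holds at every $N$. Use $I=I(\mu)$ as the flow parameter and put
$\chi=f'(0)-f'(y)$. Up to a constant, the renormalized $f$ obeys
\[
\partial_If=-2\chi^2-\frac8N\big(y\chi\chi'+y^2\chi'^2\big).
\]
To the same order, summing over momentum shells gives
$\overline{\langle\vec\omega^2\rangle}/N=\int_0^I2f'(0)\,dI$.

The scaling solution has $f'(0)=b\propto I^{-\eta}$. Write it parametrically as
$f'=b\xi$, $y=bI\,Y(\xi)$, with $Y(1)=0$. The flow equation becomes
\[
-\eta\xi Y'-(1-\eta)Y=4(1-\xi)-\frac8N\Sigma',\qquad
\Sigma=-(1-\xi)\frac Y{Y'}+\frac{Y^2}{Y'^2}.
\]
It follows that $Y\simeq C_N\,\xi^{-1/\gamma}$ at small $\xi$, with
\[
C_N=4\gamma-\frac8{N\eta}\int_0^1\xi^{1/\gamma-1}\,\Sigma'\,d\xi .
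\]
The tail of $f'$ is not renormalized, which fixes $b^{1+\gamma}(C_NI)^\gamma=g/2$.
The displacement $2(1+\gamma)bI$ then has the form (\ref{amp}), with
\[
a_{\rm FRG}=\frac2\gamma\int_0^1\xi^{1/\gamma-1}\,\Sigma'\,d\xi .
\]
At $N=\infty$, setting $\xi=X^\eta$, we have $Y=4\eta X^{\eta-1}U$ and
$-Y/Y'=\eta\xi U/(1-X)$. Also $1/\xi-1=-\eta U'$. An integration by parts gives
\[
a_{\rm FRG}=2\eta(1-\eta)(2\eta-1)\int_0^1
\Big[\frac{U^2}{(1-X)^2}-\frac{UU'}{1-X}\Big]dX .
\]
Integrating the last term by parts, with $U(0)=1+\gamma$, we recover (\ref{a4})
exactly. The two calculations are independent, and they agree for every $\gamma$.
For this observable, the agreement of RSB with the FRG thus extends beyond
$N=\infty$.

Two questions remain open. First, we have taken $R\to\infty$ for the free energy
and the physical two-point function, but not for the separate entries (\ref{sig}).
Those involve derivatives of (\ref{IRF}) with respect to a constant shift of
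$\lambda$, so by power counting they contain terms of order $|p|^{-3}$, as do the
propagators of spin glasses \cite{DKT}. Second, for $D\le1$ the divergence suggests
corrections larger than $1/N$, whose size a Gaussian calculation cannot determine.
Anomalous corrections of this kind have been discussed for polymers with
short-range disorder \cite{PS} and for mean-field spin glasses \cite{FPR}.

\section*{Appendix}

Here we study ${\cal A}$ for $P\ge1$, in the units (\ref{scal}). Put
$\Pi_1(k,l)=-\partial_k\Pi$ and $\Pi_{12}=\partial_k\partial_l\Pi$. Both are
positive and decrease in $k$ and $l$. With $s=1/\lambda-z$ and
$s_k=1/\lambda_k-z_k$, eq.~(\ref{A}) reads
\begin{equation}
\begin{aligned}
{\cal A}={}&\frac\epsilon2\lambda s^2-s\,\Pi_1(1,1)
+\int_1^\infty\!dk\,k^{-\alpha}\partial_k
\Big[\frac{2\Pi_1(1,k)}{\lambda_k}-\epsilon s_k\Big]\\
&+\frac\epsilon2\int_1^\infty\!\!\int_1^\infty\!dk\,dl\,(kl)^{-\alpha}
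\partial_k\partial_l\frac1{\lambda_{kl}} .
\end{aligned}
\label{A2}
\end{equation}

We first prove convergence. Since $\alpha+\epsilon=1+\zeta$, we can choose $\nu$
with $1-\alpha<\nu<\min(\epsilon,1)$. Splitting the integral for $\Pi$ at $x=1/2$
gives
\[
\Pi_1(k,k)\le Ck^{-\epsilon}/P,\qquad \Pi_1(k,1)\le Ck^{-\nu}/(k+P).
\]
In particular $\int k^{-\alpha}\Pi_1(k,1)\,dk\le C/P$. We also have
$\lambda(r;k,l)\ge cr^{-\epsilon}$ for $r\le P$. Define
\[
H=\int_1^\infty\!\!\int_1^\infty(kl)^{-\alpha}\Pi_{12}(k,l)\,dk\,dl,\qquad
H_1=\int_1^\infty k^{-\alpha}\Pi_{12}(k,1)\,dk .
\]
Because $\Pi_{12}$ is the convolution of $G_k^2$ and $G_l^2$, we have
$\int_p\Pi_{12}\propto(kl)^{-\epsilon}$. Hence $H$ and $H_1$ are integrable over
$p$.

Let $\rho=1/z-\lambda$, so that $s=\rho/[\lambda(\lambda+\rho)]$, and define
$\rho_k$ in the same way. Equations (\ref{ric}) and (\ref{bc}) become
\begin{align*}
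r^\alpha(r^{-\alpha}\rho)'&=-2\Pi_1(r,r)+\frac{\alpha\rho^2}{r\lambda(r;r,r)},\\
r^\alpha(r^{-\alpha}\rho_k)'&=-\Pi_1(r,k)+\frac{\alpha\rho_k^2}{r\lambda(r;r,k)},
\qquad\rho_k(k)=\frac{\lambda\rho}{2\lambda+\rho}\bigg|_{r=k}.
\end{align*}
Dropping the quadratic terms gives $0\le\rho,\rho_k\le Cr^{1-\epsilon}/P$. Every
term of (\ref{A2}) except the one with $s_k$ is therefore $O(H+H_1+P^{-2})$.

For the remaining term, integrate both equations from $1$ to $k$ and subtract:
\begin{equation}
\begin{aligned}
\rho_k(1)-\frac{\rho(1)}2={}&-\int_1^k\!dr\,r^{-\alpha}\!\int_r^k\!dl\,\Pi_{12}(r,l)
-\frac{k^{-\alpha}\rho^2}{2(2\lambda+\rho)}\bigg|_{r=k}\\
&+\alpha\int_1^k\frac{dr}{r^{1+\alpha}}
\Big[\frac{\rho^2}{2\lambda(r;r,r)}-\frac{\rho_k^2}{\lambda(r;r,k)}\Big].
\end{aligned}
\label{diff}
\end{equation}
We need the average of this with the weight $\alpha k^{-1-\alpha}$. The first term
averages to $-H/2$. For $k\le P$ the others are bounded by
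$CP^{-2}(1+\int_1^kr^{-\zeta}dr)$. The range $k>P$ has weight $P^{-\alpha}$, and
there we use $\rho_k(1)\le C/P$. The $k$-dependence of $\lambda_k$ in $s_k$
contributes $O(P^{-2})$. Altogether
\[
|{\cal A}|\le C\big(H+H_1+P^{-2}\ln2P+P^{-1-\alpha}\big).
\]
Each term is integrable against $P^{1-\epsilon}dP$, because $\epsilon>0$ and
$\alpha+\epsilon>1$.

We now let $\epsilon\to0$ at fixed $X=P^{-\epsilon}$. In the variable
$x=k^{-\epsilon}$ the measure $k^{-\alpha}dk$ becomes $x^{-1-\eta}dx/\epsilon$. The
mass integrals are thus dominated by $X<x<1$, where $k/P$ is exponentially small in
$1/\epsilon$. The regions $k\gtrsim P$ and $P\sim1$ lack a factor $1/\epsilon$ and
drop out at leading order. In the dominant region
\[
\Pi\simeq X,\qquad\Pi_1(k,l)\simeq\frac{k^{-\epsilon}-X}P,\qquad
\Pi_{12}\simeq\frac{k^{-\epsilon}+l^{-\epsilon}-2X}{P^2},
\]
and it suffices to expand (\ref{A2}) to order $P^{-2}$.

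To first order, $\rho=2\rho_k=2r^\alpha L(r)$ with
$L(r)=\int_r^\infty k^{-\alpha}\Pi_1\,dk$. The $k$-derivative of the last two terms
of (\ref{diff}) is then $-k^\alpha\partial_k[L(k)^2/\lambda(k;k,k)]$. With $L=L(1)$
this gives
\[
\int k^{-\alpha}\partial_k\rho_k(1)\,dk=-\frac H2+\frac{L^2}\lambda,\qquad
\int k^{-\alpha}\partial_ks_k\,dk=-\frac H{2\lambda^2}-\frac{L^2}{\lambda^3}.
\]
Collecting the terms of (\ref{A2}), we find
\[
{\cal A}\simeq\frac{\epsilon H}{\lambda^2}-\frac{2H_1}\lambda
+\frac{4\epsilon L^2}{\lambda^3}-\frac{4L\,\Pi_1(1,1)}{\lambda^2}.
\]
Here $\lambda=1-X$, and
\[
\Pi_1(1,1)=\frac\lambda P,\quad L=\frac U{\epsilon P},\quad
H=-\frac{2UU'}{\epsilon^2P^2},\quad H_1=\frac{U-\lambda U'}{\epsilon P^2}.
\]
With $j=U/\lambda$, eq.~(\ref{a}) becomes
\begin{align*}
\frac{a}{\eta(1-\eta)}&=\int_0^1\Big[\frac{4U^2}{\lambda^3}-\frac{2UU'}{\lambda^2}
-\frac{6U}\lambda+2U'\Big]dX\\
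&=U(0)^2-2U(0)+6\int_0^1\Big(\frac{j^2}\lambda-j\Big)dX .
\end{align*}
Finally, $XU'=(1-\eta)U-\lambda$ implies $Xj'=j/\lambda-1-\eta j$. Multiplying by
$2j$ and integrating gives
\[
2\int_0^1\Big(\frac{j^2}\lambda-j\Big)dX=(2\eta-1)\int_0^1j^2\,dX .
\]
Together with $U(0)=1+\gamma$, this yields (\ref{a4}).

\end{document}
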